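\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Global exact controllability of flows with shocks for systems of conservation laws in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

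\begin{document}
\maketitle

\begin{abstract}
We prove exact boundary controllability for multidimensional systems of conservation laws in the presence of shocks. For the full compressible Euler equations, any two steady flows on star-shaped domains which satisfy a non-trapping type condition are joined by a piecewise smooth entropy solution, and each of them can be started from rest and brought back to rest. The flows may have any amplitude and finitely many disjoint curved shocks of any strength. Near such a flow, every compatible piecewise smooth profile is reachable and the motion of the fronts can be prescribed.
\end{abstract}

\section{Introduction}

This paper deals with systems of conservation laws
\begin{equation}\label{eq:sys}
\partial_t f_0(u)+\sum_{j=1}^d\partial_j f_j(u)=0,\qquad x\in\Omega\subset\R^d,\quad d\ge 2,
\end{equation}
on a bounded open set $\Omega$. The main example is the Euler system of a polytropic gas,
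\begin{equation}\label{eq:euler}
\partial_t\rho+\Div(\rho V)=0,\quad
\partial_t(\rho V)+\Div(\rho V\otimes V)+\nabla p=0,\quad
\partial_tE+\Div((E+p)V)=0,
\end{equation}
where $\rho,p>0$, $E=\frac12\rho|V|^2+\frac p{\gamma-1}$ and $\gamma>1$. Given two profiles $u^0$ and $u^1$, we look for an entropy solution on $(0,T)\times\Omega$ such that
\begin{equation}\label{eq:goal}
u(0,\cdot)=u^0,\qquad u(T,\cdot)=u^1\qquad\text{in }\Omega.
\end{equation}
The boundary values of $u$ are the controls.

In one space dimension this problem has a rich theory. Classical solutions were treated by Li and Rao \cite{LR}; see also \cite{GL,CGW}. For entropy solutions, the scalar case goes back to \cite{AM,Ho}. Bressan and Coclite \cite{BC} found an obstruction for systems, and Glass \cite{G1,G2} controlled the Euler equations. Zhuo, Liu and Huang \cite{Z1,Z2} have recently obtained criteria for controllability to constants in the small $BV$ class. The stabilization of a steady shock is studied in \cite{BCHS}.

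In several dimensions, Donadello and Perrollaz \cite{DP} proved exact controllability to trajectories for entropy solutions of a \emph{scalar} law. They assume a replacement condition, which makes all waves advance in a common direction. Their proof rests on the $L^1$ contraction, which systems do not have. The multidimensional controllability and stabilization results that we know beyond the scalar case concern solutions without shocks. They include exact controllability of quasilinear wave equations \cite{Yao,Zh}, control of the Euler system by a body force \cite{Ne}, and boundary stabilization of symmetric systems \cite{HT,Ya}. Multidimensional shocks have been considered in optimal control \cite{Pi,LZ}. We know of no exact controllability theorem for a multidimensional system whose target contains a shock.

We prove such theorems here, both local and global. They apply to shocks whose upstream state is supersonic in the normal direction, which includes every shock of \eqref{eq:euler}. The shocks of a steady flow cut the domain into regions, and we use two conditions on these regions. A region that feeds a shock must satisfy a version for systems of the \emph{replacement condition} of \cite{DP}. The other regions may be subsonic, so that waves travel in all directions. There we ask for a \emph{non-trapping condition}, together with a uniqueness property which we prove for all subsonic or analytic non-trapping gas flows.

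The main idea is to avoid the free boundary problem. We choose the motion of the fronts in advance and build the solution against the stream. The last regions are controlled first, with no constraint on their traces. The Rankine--Hugoniot relations then dictate the full state on the upstream side of each front. The front is spacelike for that state, so the upstream flow can be computed backward in time, and the replacement condition shows that this correction has left the domain before the initial time is reached. No stability condition on the shocks is used. Finally, dilating the steady flow moves all its shocks out of $\Omega$, which turns the local result into a global one.

Several ingredients come from earlier work. Prescribing the shock is the principle of the inverse method of aerodynamics \cite{VD}, where one computes the downstream flow from the upstream one. The exponential weight with a parameter sent to infinity is that of \cite{DP}. In the non-trapping regions we follow the compactness--uniqueness method of Bardos, Lebeau and Rauch \cite{BLR}. Chaining local results along a path of steady states is done in \cite{GL,CT,Yao}, and the use of simple waves to leave a degenerate state is taken from \cite{CGW}.

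\section{Preliminary definitions and main results}

We write $X=(t,x)$ and $\partial_0=\partial_t$. The indices $\alpha,\beta$ run from $0$ to $d$. The fluxes $f_\alpha$ are $C^\infty$ maps from an open set $\cU\subset\R^N$ to $\R^N$. We assume that there is a smooth invertible matrix $P(u)$ such that the matrices $A_\alpha=P\,Df_\alpha$ are symmetric and $A_0>0$. We set $A(u,\xi)=\sum_{j\ge1}\xi_jA_j(u)$, and we assume that the distinct eigenvalues $\lambda_l(u,\xi)$ of $A_0^{-1}A(u,\xi)$ have constant multiplicities for $\xi\ne0$.

We also fix a smooth entropy $\eta_0$ with fluxes $\eta_j$, so that $\sum\partial_\alpha\eta_\alpha(u)=0$ for $C^1$ solutions. An \emph{entropy solution} is a weak solution of \eqref{eq:sys}, with values in a compact subset of $\cU$, such that $\sum\partial_\alpha\eta_\alpha(u)\le0$. It is \emph{piecewise $C^r$} if near each point it is either $C^r$, or $C^r$ up to a $C^r$ hypersurface from both sides.

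For \eqref{eq:euler} we take $u=(p,V,S)$ with $S=\log(p\rho^{-\gamma})$, and $\eta_0=-\rho S$. If $c=\sqrt{\gamma p/\rho}$ and $D_t=\partial_t+V\cdot\nabla$, the symmetric form is
\begin{equation}\label{eq:symeuler}
(\rho c^2)^{-1}D_tp+\Div V=0,\qquad \rho D_tV+\nabla p=0,\qquad D_tS=0,
\end{equation}
and the eigenvalues are $V\cdot\xi$ and $V\cdot\xi\pm c|\xi|$.

\begin{defi}\label{def:flow}
A \emph{steady flow} on an open set $O\supset\overline\Omega$ is a time-independent weak solution $v$ of \eqref{eq:sys} in $O$ with the following structure. A relatively closed smooth hypersurface $\Sigma\subset O$, possibly empty and with finitely many components, divides $O$ into connected open regions $O_1,\dots,O_m$. We denote by $\overline O_i$ the closure of $O_i$ \emph{in $O$}. The function $v|_{O_i}$ has a smooth extension $v_i$ to a neighbourhood of $\overline O_i$. Each component of $\Sigma$ separates an \emph{upstream} region $O_i$ from a \emph{downstream} region $O_j$, with $i<j$. On this component, with $\nu$ the unit normal pointing into $O_j$,
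\begin{equation}\label{eq:shock}
A(v_i,\nu)>0,\qquad \sum_{l=1}^d\nu_l\big(\eta_l(v_j)-\eta_l(v_i)\big)<0 .
\end{equation}
We denote by $\Gamma_i$ the union of the components of $\Sigma$ whose upstream region is $O_i$.
\end{defi}

For a gas, the first inequality in \eqref{eq:shock} reads $V\cdot\nu>c$ upstream. Both inequalities hold for every entropy admissible steady shock \cite{CF}.

A \emph{ray} of $v_i$ is the $x$-projection of a solution of
\begin{equation}\label{eq:rays}
\dot x=\nabla_\xi\big[\lambda_l(v_i(x),\xi)\big],\qquad \dot\xi=-\nabla_x\big[\lambda_l(v_i(x),\xi)\big],\qquad \xi\ne0 .
\end{equation}
For a gas, the rays are the particle paths and the sound rays.

\begin{defi}\label{def:adm}
We consider three properties of a region $O_i$, each required for every compact set $K\subset\overline O_i$.
\begin{itemize}
\item[(R)] \emph{Replacement.} There is $\psi\in C^\infty(\R^d)$ with $A(v_i,\nabla\psi)>A_0(v_i)$ on $K$.
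\item[(N)] \emph{Non-trapping.} No ray stays in $K$ for all $t\in\R$.
\item[(U)] \emph{Uniqueness.} If $\mu\in\mathbb C$ and $\zeta\in C^\infty(\R^d;\mathbb C^N)$ is supported in $K$ and solves
$\mu\,Df_0(v_i)^T\zeta+\sum_{j\ge1}Df_j(v_i)^T\partial_j\zeta=0$, then $\zeta=0$.
\end{itemize}
The flow is \emph{admissible} if each region is of one of two types: it satisfies (R), or it satisfies (N), (U) and $\Gamma_i=\emptyset$.
\end{defi}

For a scalar law and a linear $\psi$, (R) is the inequality of \cite{DP}. For a gas it holds as soon as there is a smooth $\psi$ with $V\cdot\nabla\psi>c|\nabla\psi|$, for instance the potential of a supersonic potential flow. A constant flow satisfies (N) exactly when its value lies in the open set
\[
\cU_*=\{u\in\cU:\ \nabla_\xi\lambda_l(u,\xi)\ne0\text{ for all $l$ and all }\xi\ne0\}.
\]
Property (U) follows from (N) in the main cases.

\begin{prop}\label{prop:U}
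Property \textup{(N)} implies \textup{(U)} in each of the following situations:
\begin{itemize}
\item[(a)] $v_i$ is constant;
\item[(b)] the fluxes are real analytic and $v_i$ is real analytic near $\overline O_i$;
\item[(c)] the system is \eqref{eq:euler} and $|V|<c$ on $\overline O_i$.
\end{itemize}
\end{prop}

Given an admissible flow, we fix the type of each region and an open set $D$ with $\Omega\Subset D\Subset O$, and we put $K_i=\overline O_i\cap\overline D$. For a region of the first type, $\ft_i$ is the infimum of $\osc_{K_i}\psi$ over the functions $\psi$ in (R). For a region of the second type, $\ft_i$ is the longest duration of a ray segment contained in $K_i$, which is finite by compactness. If $K_i=\emptyset$ we take $\ft_i=0$. We fix a time
\[
T_0>\ft_1+\dots+\ft_m .
\]

\begin{defi}\label{def:pert}
A \emph{perturbation} of $v$ on $[0,T]$ is a family $\bw=(\varphi,w_1,\dots,w_m)$ of maps from $[0,T]\times\R^d$ to $\R^d$ and $\R^N$ respectively, whose $C^k$ norm $\|\bw\|_k$ is small, with $k\ge2$. It \emph{represents} the function $u$ defined by
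\[
u(t,x+\varphi(t,x))=v_i(x)+w_i(t,x),\qquad x\in O_i\cap D .
\]
Let $\Phi(t,x)=(t,x+\varphi(t,x))$ and $(m_{\alpha\beta})=(\det D\Phi)(D\Phi)^{-1}$. Set
\[
F_\alpha(X,u)=\sum_\beta m_{\alpha\beta}(X)f_\beta(u),\qquad F_\nu=\sum_{l\ge1}\nu_lF_l,\qquad
\cN(u)=\sum_\alpha D_uF_\alpha(X,u)\,\partial_\alpha u .
\]
The \emph{residuals} of $\bw$ are $\cN(v_i+w_i)$ on $\overline O_i\cap D$, and $F_\nu(X,v_j+w_j)-F_\nu(X,v_i+w_i)$ on the part of $\Sigma\cap D$ separating $O_i$ from $O_j$. We say that $\bw$ is \emph{exact} on a time interval if its residuals vanish there. It is \emph{compatible at time $T$} if its residuals and their derivatives up to order $k-1$ vanish at $t=T$.

An \emph{initial $(k,\delta)$-profile} near $v$ is the state represented at $t=0$ by a perturbation which is exact on $[0,T_0]$ and satisfies $\|\bw\|_k\le\delta$. A \emph{final $(k,\delta)$-profile} is the state represented at $t=1$ by a perturbation on $[0,1]$ which is compatible at time $1$ and satisfies $\|\bw\|_k\le\delta$.
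\end{defi}

By the Piola identity, $\cN(u)=\sum\partial_\alpha[F_\alpha(X,u)]$. Hence $\bw$ is exact if and only if the function it represents is a weak solution. This solution is then entropic, because the strict inequalities \eqref{eq:shock} survive small perturbations.

Our first theorem is local.

\begin{thm}\label{th:local}
Let $v$ be admissible, $T>T_0$, $r\ge1$ and $\Omega\Subset D_1\Subset D$. There are $k$, $\delta>0$ and $C$ with the following property. Let $\bw$ be a perturbation on $[0,T]$, exact on $[0,T_0]$ and compatible at time $T$, with $\|\bw\|_k\le\delta$. Then there are $y_i\in C^r([0,T]\times(\overline O_i\cap D_1))$, vanishing near $t=0$ and to order $r$ at $t=T$, such that $\|y_i\|_{C^r}\le C\|\bw\|_k$ and
\[
u(t,x+\varphi(t,x))=(v_i+w_i+y_i)(t,x),\qquad x\in O_i\cap D_1,
\]
defines a piecewise $C^r$ entropy solution on $[0,T]\times\Omega$.

In particular, after decreasing $\delta$, problem \eqref{eq:sys}, \eqref{eq:goal} has such a solution for every initial $(k,\delta)$-profile $u^0$ and every final $(k,\delta)$-profile $u^1$ near $v$.
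\end{thm}

The displacement $\varphi$ is not corrected, so the fronts follow exactly the motion that was chosen for them. The next two theorems are global. The flows in them are not assumed to be close to each other, nor to have the same number of shocks.

\begin{thm}\label{th:global}
Let $v$ and $\tilde v$ be admissible flows on open sets which are star-shaped with respect to points $x_0\notin\Sigma$ and $\tilde x_0\notin\tilde\Sigma$. Assume that $v(x_0)$ and $\tilde v(\tilde x_0)$ lie in the same connected component of $\cU_*$. Then for every $r\ge1$ there are $T_*$, $k$ and $\delta>0$ such that \eqref{eq:sys}, \eqref{eq:goal} has a piecewise $C^r$ entropy solution for every $T\ge T_*$, every initial $(k,\delta)$-profile $u^0$ near $v$ and every final $(k,\delta)$-profile $u^1$ near $\tilde v$.
\end{thm}

\begin{thm}\label{th:euler}
For the Euler system \eqref{eq:euler}, with any $d\ge2$ and $\gamma>1$, Theorem~\ref{th:global} holds with no condition on $v(x_0)$ and $\tilde v(\tilde x_0)$. Moreover either flow may be replaced by an arbitrary constant state, for instance a gas at rest. The corresponding profile is then any function sufficiently close to that constant in $C^k(\R^d)$.
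\end{thm}

\begin{remark}
The flow $v$ itself is both an initial and a final profile. Compatibility restricts a profile only through finitely many derivatives on the shocks, and it holds at the final time for every piecewise $C^k$ solution. Thus, in this class, it is the only obstruction to reachability near $v$.

Of the initial state we ask that some solution close to $v$ starts from it, as is necessary for any control that stays close to $v$. If $\Sigma=\emptyset$, this holds for all small smooth perturbations. If there are shocks, it is a question about the uncontrolled equation and belongs to Majda's theory \cite{Ma,BS}, which we neither use nor reprove.
\end{remark}

\begin{remark}
As in \cite{DP}, the control acts on the whole boundary. We do not treat intersecting shocks or vortex sheets, and we do not claim that the control times are optimal.
\end{remark}

\begin{example}
Consider the spherical transonic shock of \cite{CF}. This is a radial outflow on $\{|x|>r_*\}$, supersonic for $|x|<r_s$ and subsonic for $|x|>r_s$, with $r_s>r_*$ arbitrary. It is admissible on the half-space $O=\{x_1>r_*\}$.

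Upstream, (R) holds with a multiple of $|x|$. Downstream, particle paths and radial sound rays have nonzero radial speed, so they leave every compact set $K$. Along any other sound ray, $V\cdot\xi\pm c|\xi|$ and $x\wedge\xi\neq0$ are conserved. Since $|V|<c$, the covector $\xi$ is bounded while $x\in K$. The ray therefore turns around the origin, in a fixed plane, with angular speed bounded below, and cannot remain in $K\subset O$. So (N) holds, and (U) follows from Proposition~\ref{prop:U}. On any $\Omega\Subset O$, this flow and all nearby compatible profiles can thus be reached exactly from rest.
\end{example}

\section{Boundary controls and classical solutions}

Following \cite{G1,G2}, we regard \eqref{eq:sys}, \eqref{eq:goal} as an underdetermined problem and read the controls off the solution. Our solutions are piecewise $C^r$ on a neighbourhood of $\overline\Omega$, so their traces exist in the classical sense when $\partial\Omega$ is smooth. We make no claim of uniqueness among all weak entropy solutions, which is known to fail in multidimensional gas dynamics \cite{CDK}.

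We now recall the known results that we use. Below, $s>1+d/2$ is an integer and $\Lambda=(1-\Delta_x)^{1/2}$.

\medskip\noindent\textbf{(A) Cauchy problem} \cite{Ka,BS}. On $\R^d$ or on a torus, a linear symmetric hyperbolic system with Lipschitz coefficients is well posed in $L^2$ in both time directions, also after adding a term bounded on $L^2$. Consider a quasilinear symmetric hyperbolic system
$\sum\cA_\alpha(X,y)\partial_\alpha y+\mathcal B(X,y)y=\mathcal C(X,y)g$,
whose coefficients are smooth in $y$ and bounded in $C^{s+1}$ with respect to $X$. On a fixed time interval, small data in $H^s$ and a small $g\in L^\infty H^s$ give a unique solution in $C^0H^s$. It is bounded by a constant times the size of the data, and propagation is at finite speed.

\medskip\noindent\textbf{(B) Commutators} \cite{Ta}. One has $\|[\Lambda^s,a]\partial_jy\|_{L^2}\le C\|a\|_{H^s}\|y\|_{H^s}$. If $Q$ is a classical pseudodifferential operator of order $0$ with compactly supported kernel, then $\|[Q,a\partial_\alpha]\|_{L^2\to L^2}\le C\|a\|_{W^{1,\infty}}$.

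\medskip\noindent\textbf{(C) Defect measures} \cite{Ge}. If $Y_n\rightharpoonup0$ in $L^2$, then along a subsequence there is a nonnegative Hermitian matrix measure $\mathfrak M$ on the cosphere bundle such that $\langle QY_n,Y_n\rangle\to\int\tr(q\,d\mathfrak M)$ for every $Q$ as in (B) with principal symbol $q$. If $L$ is a first order system with smooth coefficients and principal symbol $\fp$, and $(LY_n)$ is precompact in $H^{-1}_{loc}$, then $\fp\,\mathfrak M=0$.

\medskip\noindent\textbf{(D) Propagation of singularities.} Let $z$ be a distribution solution of a homogeneous first order system with smooth coefficients whose principal symbol is, up to invertible factors, $\tau A_0(v_i)+A(v_i,\xi)$. Then $WF(z)$ is a union of bicharacteristics, that is, of solutions of \eqref{eq:rays} with $\tau=-\lambda_l$ \cite{De}. If the coefficients are analytic, the same holds for the analytic wave front set \cite{KS}.

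\medskip\noindent\textbf{(E) Carleman estimate} \cite[Chapter VIII]{H1}. Let $\mathcal P$ be a second order elliptic operator with smooth real coefficients near a compact set $K$, and let $\phi$ be smooth with $\nabla\phi\ne0$ on $K$. Let $\psi=e^{M\phi}$ with $M$ large and fixed. For smooth $h$ supported in $K$ and all large $\theta$,
\[
\sum_{j=0}^2\theta^{3/2-j}\|e^{\theta\psi}\nabla^jh\|_{L^2}\le C\|e^{\theta\psi}\mathcal Ph\|_{L^2}.
\]

\section{Proof of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Let $\mu$, $\zeta$ and $K$ be as in (U).

(a) The polynomial $\xi\mapsto\det(\mu A_0+\mathrm{i}A(\xi))$ is not identically zero. For $\mu\ne0$, evaluate it at $\xi=0$. For $\mu=0$, some $\lambda_l$ would otherwise vanish on an open set, contradicting (N). Hence $\hat\zeta=0$ almost everywhere.

(b) By (D) and (N), the analytic wave front set of $e^{\mu t}\zeta$ is empty. So $\zeta$ is analytic with compact support, and it vanishes.

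(c) Let $\mathcal V=V\cdot\nabla$. There is a smooth $\phi$ with $\mathcal V\phi>0$ on $K$. Otherwise the Hahn--Banach theorem would give a probability measure on $K$ annihilating every $\mathcal V\phi$. This measure would be invariant under the flow of $V$, and its support would contain a complete particle path, contradicting (N).

Write $\zeta=P^Tz$ and $z=(\pi,Z,\sigma)$. Let $O_j(z)$ stand for linear combinations, with smooth coefficients, of derivatives of $z$ of order at most $j$. By \eqref{eq:symeuler},
\begin{equation}\label{eq:adjeuler}
(\rho c^2)^{-1}\mathcal V\pi+\Div Z=O_0(z),\qquad \mathcal VZ+\rho^{-1}\nabla\pi=O_0(z),\qquad \mathcal V\sigma=O_0(z).
\end{equation}
Apply $\mathcal V$ to the first equation, take the divergence of the second, and subtract. This gives $\Delta\pi-c^{-2}\mathcal V^2\pi=O_1(z)$, and the operator on the left is elliptic near $K$.

Take $\psi$ as in (E), and put $|h|_\theta=\|e^{\theta\psi}h\|_{L^2}$ and $I=|z|_\theta+|\nabla z|_\theta$. Then
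\[
|\pi|_\theta+|\nabla\pi|_\theta\le C\theta^{-1/2}I,\qquad |\nabla^2\pi|_\theta\le C\theta^{1/2}I .
\]
Since $\mathcal V\psi>0$ on $K$, an integration by parts gives $\theta|h|_\theta\le C|\mathcal Vh|_\theta$ for $h$ supported in $K$ and large $\theta$. We apply this to $Z$, $\sigma$ and their first derivatives, using \eqref{eq:adjeuler} and its derivatives. Their contribution to $I$ is at most $C\theta^{-1}(I+|\nabla^2\pi|_\theta)$. Therefore $I\le C\theta^{-1/2}I$ for all large $\theta$, and $z=0$.
\end{proof}

We turn to the local theorem. For a given function $\bar u$ close to $v_i$, Taylor's formula gives
\begin{equation}\label{eq:L}
P(\bar u+y)\big(\cN(\bar u+y)-\cN(\bar u)\big)=\cL(y)y,\qquad \cL(y)=\sum_\alpha\cA_\alpha(X,y)\partial_\alpha+\mathcal B(X,y),
\end{equation}
where $\cA_\alpha=\sum_\beta m_{\alpha\beta}A_\beta(\bar u+y)$ is symmetric and
\[
\mathcal B(X,y)h=P(\bar u+y)\sum_{\alpha,\beta}m_{\alpha\beta}\int_0^1D^2f_\beta(\bar u+\sigma y)[h,\partial_\alpha\bar u]\,d\sigma .
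\]
For $\varphi=0$, $\bar u=v_i$ and $y=0$, this operator is
\[
L^0h=P(v_i)\sum_\alpha\partial_\alpha\big(Df_\alpha(v_i)h\big)=:\sum_\alpha A^0_\alpha(x)\partial_\alpha h+B^0(x)h .
\]

We first treat a region of the second type. We place a small neighbourhood $W$ of $K_i$ in a large torus $\T$. We extend $L^0$ from $W$ to a symmetric hyperbolic operator on $\T$ with smooth, time-independent coefficients. For a compact time interval $J$, set
\[
\|y\|_{\mathcal Y}=\|y\|_{L^\infty(J;H^s)}+\|\partial_ty\|_{L^\infty(J;H^{s-1})}.
\]
The next lemma is uniform over coefficients that are no smoother than the solution. This is what prevents a loss of derivatives in the fixed point argument.

\begin{lemma}\label{lem:lin}
Let $O_i$ be of the second type and let $|J|>\ft_i$. There are $\delta_0>0$ and $C_0$ with the following property. Let $L=L^0+\sum a_\alpha\partial_\alpha+a_*$, where the $a_\alpha$ are symmetric and $a=(a_\alpha,a_*)$ satisfies $\|a\|_{\mathcal Y}\le\delta_0$. For every $g\in L^\infty(J;H^s(\T))$ there is $y$, vanishing at both ends of $J$, such that
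\[
Ly=g\quad\text{a.e. on }J\times K_i,\qquad \|y\|_{\mathcal Y}\le C_0\|g\|_{L^\infty H^s}.
\]
\end{lemma}

\begin{proof}
We may take $J=[0,T]$. In this proof we write
\[
L=\sum_\alpha\cA_\alpha\partial_\alpha+\mathcal B=\cA_0\Big(\partial_t+\sum_{j\ge1}M_j\partial_j+M_*\Big).
\]
Then $\Lambda^s\cA_0^{-1}L\Lambda^{-s}=\partial_t+\sum M_j\partial_j+R$, where
\[
R=\sum_j[\Lambda^s,M_j]\partial_j\Lambda^{-s}+\Lambda^sM_*\Lambda^{-s}.
\]
By (B), $R$ is bounded on $L^2(\T)$. Uniformly in $t$, it differs in norm by $O(\|a\|_{\mathcal Y})$ from its value for $a=0$, which is a pseudodifferential operator of order $0$ in $x$. The adjoint equation is
\begin{equation}\label{eq:adj}
\partial_tZ+\sum_j\partial_j(M_j^TZ)-R^*Z=0 .
\end{equation}
In terms of $Y=\cA_0^{-1}Z$ it reads
\begin{equation}\label{eq:adjsym}
\sum_\alpha\cA_\alpha\partial_\alpha Y=\tilde RY,\qquad \tilde R=R^*\cA_0-\sum_\alpha(\partial_\alpha\cA_\alpha).
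\end{equation}
Thus the norms $\|Z(t)\|_{L^2}$, $t\in J$, are all comparable, uniformly in small $a$.

Choose $\chi\in C^\infty(\T;\R)$ whose zero set is exactly $K_i$, and let $\cX=\Lambda^{-s}\chi\Lambda^s$. The operator $\cX-\chi$ has order $-1$. We shall prove that, for small $\delta_0$, all solutions of \eqref{eq:adj} satisfy
\begin{equation}\label{eq:obs}
\|Z(0)\|_{L^2}\le C\int_0^T\|\cX Z(t)\|_{L^2}\,dt .
\end{equation}

\medskip\noindent\textbf{Step 1: compactness.}
Let $Z_n$ solve \eqref{eq:adj} with coefficients $a^n\to0$ in $\mathcal Y$. Assume that $Z_n(0)\rightharpoonup0$ in $L^2$ and $\cX Z_n\to0$ in $L^1L^2$. We claim that $Z_n(0)\to0$ strongly.

The sequence $Z_n$ is bounded in $L^\infty L^2$, and $\partial_tZ_n$ is bounded in $L^\infty H^{-1}$. Every limit point solves \eqref{eq:adj} with $a=0$ and zero data. So $Z_n\to0$ in $C^0H^{-1}$. It follows that $Y_n\rightharpoonup0$ and $\chi Y_n\to0$ in $L^2((0,T)\times\T)$.

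Let $\mathfrak M$ be the space-time defect measure of a subsequence of $(Y_n)$. It is carried by $\{x\in K_i\}$. We have
\[
a^n_\alpha\partial_\alpha Y_n=\partial_\alpha(a^n_\alpha Y_n)-(\partial_\alpha a_\alpha^n)Y_n\to0\quad\text{in }H^{-1}_{loc}.
\]
Hence \eqref{eq:adjsym} and (C) give $\fp\,\mathfrak M=0$, where $\fp=\tau A_0^0+\sum\xi_jA^0_j$. So $\mathfrak M$ is carried by the disjoint sheets $\{\tau+\lambda_l=0\}$, on which $\xi\ne0$. Moreover $\mathfrak M=\Pi\mathfrak M\Pi$, where $\Pi$ is the orthogonal projection on $\ker\fp$. Put $\mathfrak m=\tr(A_0^0\mathfrak M)$.

Let $q$ be a real scalar symbol, homogeneous of degree $0$, supported near one sheet and over a compact subset of $(0,T)\times W$. Let $Q$ be a self-adjoint quantization of $q$ with kernel compactly supported in that set. Equation \eqref{eq:adjsym} gives the following identity, which is justified by Friedrichs' mollifiers:
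\[
\sum_\alpha\langle[Q,\cA^n_\alpha\partial_\alpha]Y_n,Y_n\rangle
=2\operatorname{Re}\langle\tilde R_nY_n,QY_n\rangle+\sum_\alpha\langle(\partial_\alpha\cA^n_\alpha)QY_n,Y_n\rangle .
\]
Since $Q$ is scalar, (B) shows that replacing $a^n$ by $0$ changes each term by $o(1)$. Since $q$ vanishes near $\xi=0$, the product of $Q$ with a pseudodifferential operator in $x$ is a pseudodifferential operator in $(t,x)$ \cite[Theorem 18.1.35]{H2}. Passing to the limit, we obtain
\[
\Big|\int\tr(\{\fp,q\}\,d\mathfrak M)\Big|\le C\int|q|\,d\mathfrak m ,
\]
with $C$ independent of $q$.

The symmetric matrix $\fp-(\tau+\lambda_l)A_0^0$ has constant rank. Its derivatives therefore vanish as quadratic forms on its kernel. On the sheet $\tau+\lambda_l=0$ this yields
\[
\Pi\,(d\fp)\,\Pi=d(\tau+\lambda_l)\,\Pi A_0^0\Pi .
\]
Consequently $|\int Hq\,d\mathfrak m|\le C\int|q|\,d\mathfrak m$, where $H$ is the Hamilton field of $\tau+\lambda_l$. Apply this to the translates of a symbol $q\ge0$ by the flow of $H$. Gronwall's lemma shows that $\supp\mathfrak m$ is invariant under this flow over $(0,T)\times W$. A point of $\supp\mathfrak m$ would thus lie on a ray staying in $K_i$ for $0<t<T$, which is impossible because $T>\ft_i$. Hence $\mathfrak M=0$ and $Y_n\to0$ in $L^2_{loc}$. The claim follows from the comparability of the norms at different times.

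\medskip\noindent\textbf{Step 2: uniqueness.}
Let $\mathcal I$ be the space of solutions $Z\in C^0L^2$ of \eqref{eq:adj} with $a=0$ and $\cX Z=0$. Their initial values form a closed subspace of $L^2$ in which, by Step~1, weak convergence implies strong convergence. So $\mathcal I$ is finite-dimensional.

For $Z\in\mathcal I$, the distribution $z=\Lambda^sZ$ is supported in $J\times K_i$. The function $\zeta=Df_0(v_i)^{-T}z$ solves $\sum_\alpha Df_\alpha(v_i)^T\partial_\alpha\zeta=0$. By (D) and $T>\ft_i$, $z$ is smooth for $0<t<T$. By well-posedness it is then smooth on $J\times\T$. Therefore $\partial_t$ maps $\mathcal I$ into itself. If $\mathcal I\ne\{0\}$, a complex eigenvector of $\partial_t$ contradicts (U). Thus $\mathcal I=\{0\}$.

\medskip\noindent\textbf{Step 3: conclusion.}
If \eqref{eq:obs} failed for all $\delta_0$ and $C$, there would be $a^n\to0$ and solutions $Z_n$ with $\|Z_n(0)\|_{L^2}=1$ and $\cX Z_n\to0$ in $L^1L^2$. Every weak limit belongs to $\mathcal I=\{0\}$, and Step~1 gives a contradiction.

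By \eqref{eq:obs}, the linear form $\cX Z\mapsto-\int_0^T\langle\Lambda^s\cA_0^{-1}g,Z\rangle\,dt$ is well defined, with norm at most $C\|g\|_{L^\infty H^s}$ for the topology of $L^1L^2$. By the Hahn--Banach theorem it is represented by some $h\in L^\infty L^2$ with the same bound. Let $y$ solve
\[
\cA_0^{-1}Ly=\cA_0^{-1}g+\chi\Lambda^{-s}h,\qquad y(0)=0 .
\]
For every solution $Z$ of \eqref{eq:adj},
\[
\langle\Lambda^sy(T),Z(T)\rangle=\int_0^T\big(\langle\Lambda^s\cA_0^{-1}g,Z\rangle+\langle h,\cX Z\rangle\big)\,dt=0 .
\]
So $y(T)=0$. The energy estimate for $\Lambda^sy$ and the equation give the bound in $\mathcal Y$. Finally, $Ly=g$ on $J\times K_i$ because $\chi=0$ on $K_i$.
\end{proof}

In the next two propositions, $\bw$ is exact on $[0,T_0]$ and compatible at time $T$, and $0<t'<t''\le T_0$ satisfy $t''-t'>\ft_i$. We denote by $\cE^\ell(t_*,G)$ the space of $C^\ell$ functions on $[0,T]\times G$, with bounded derivatives, which vanish for $t\le t_*$ and whose derivatives up to order $\ell$ vanish at $t=T$. The residuals of $\bw$ belong to $\cE^{k-1}(T_0,\cdot)$ and have norm $O(\|\bw\|_k)$.

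\begin{prop}\label{prop:down}
Let $O_i$ be of the second type and $r\ge1$. If $k$ is large and $\|\bw\|_k$ is small, there is $y\in\cE^r(t',\overline O_i\cap D)$ with $\cN(v_i+w_i+y)=0$ and $\|y\|_{C^r}\le C\|\bw\|_k$.
\end{prop}

\begin{proof}
Take $s>r+1+d/2$, $k\ge s+2$, $J=[t',T]$ and $\bar u=v_i+w_i$. Choose $\kappa\in C_c^\infty(W)$ equal to $1$ near $K_i$. For $\tilde y$ small in $\mathcal Y$, put
\[
L_{\tilde y}=L^0+\kappa(\cL(\tilde y)-L^0),\qquad
g_{\tilde y}=-\kappa P(\bar u+\tilde y)\Big(\cN(\bar u)-\sum_{j\ge1}\partial_jf_j(v_i)\Big).
\]
The last sum vanishes on $\overline O_i$. The coefficients of $L_{\tilde y}-L^0$ are $O(\|\bw\|_k+\|\tilde y\|_{\mathcal Y})$ in $\mathcal Y$, and $\|g_{\tilde y}\|_{L^\infty H^s}\le C_1\|\bw\|_k$.

The ball $\mathfrak B=\{\|y\|_{\mathcal Y}\le C_0C_1\|\bw\|_k\}$ is convex and compact in $C^0(J;H^{s-1})$. To each $\tilde y\in\mathfrak B$ we associate the set of all $y\in\mathfrak B$ such that
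\[
y(t')=y(T)=0,\qquad L_{\tilde y}y=g_{\tilde y}\quad\text{a.e. on }J\times K_i .
\]
This set is convex, and it is nonempty by Lemma~\ref{lem:lin} when $\|\bw\|_k$ is small. The graph of this set-valued map is closed. Indeed, along a convergent sequence the coefficients and sources converge uniformly, while the derivatives $\partial_\alpha y$ converge weakly in $L^2$. The Kakutani--Fan--Glicksberg theorem gives a fixed point $y$. By \eqref{eq:L}, $\cN(\bar u+y)=0$ on $J\times(O_i\cap D)$.

The space derivatives of $y$ up to order $r$ are continuous on $J\times\T$ and are $O(\|\bw\|_k)$. On $O_i\cap D$ we solve the equation for $\partial_ty$ and differentiate it repeatedly. Each space-time derivative of order at most $r$ becomes a linear combination, with bounded continuous coefficients, of these space derivatives and of derivatives of $\cN(\bar u)$. It therefore extends continuously to $\overline O_i\cap D$, is $O(\|\bw\|_k)$, and vanishes at $t=t'$ and $t=T$. We extend $y$ by zero for $t<t'$.
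\end{proof}

The next proposition produces any small prescribed trace on the upstream side of the shocks.

\begin{prop}\label{prop:up}
Let $O_i$ be of the first type, $r\ge1$ and $D'\Subset D''\subset D$. There is $\ell$ such that the following holds for $k>\ell$. If $b\in\cE^\ell(t'',\Gamma_i\cap D'')$ and $\epsilon:=\|\bw\|_k+\|b\|_{C^\ell}$ is small, there is $y\in\cE^r(t',\overline O_i\cap D')$ with
\[
\cN(v_i+w_i+y)=0,\qquad y=b\ \text{ on }[0,T]\times(\Gamma_i\cap D'),\qquad\|y\|_{C^r}\le C\epsilon .
\]
\end{prop}

\begin{proof}
Take $s>r+1+d/2$ and $\ell=2s+3$. Choose $\psi$ and an open neighbourhood $W\Subset O$ of $K_i$ such that $v_i$ is defined near $\overline W$ and
\[
A(v_i,\nabla\psi)>A_0(v_i)\ \text{ on }\overline W,\qquad \osc_W\psi<t''-t' .
\]
We take $W$ so small that it meets only those components of $\Sigma$ which bound $O_i$. Then the open set $W^+=W\cap\bigcup_{j>i}O_j$ has boundary $\Gamma_i\cap W$ in $W$.

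\medskip\noindent\textbf{Step 1: lifting the trace.}
Near $\Gamma_i\cap D''$ we use as coordinates the time $t$, the projection on $\Gamma_i$ and the signed distance $\omega$ to $\Gamma_i$. By \eqref{eq:shock}, the matrix $D_uF_\nu$ is invertible there. So the equation $\cN(v_i+w_i+y)=0$ can be solved for $\partial_\omega y$. It expresses $\partial_\omega y$ as a linear combination of $y$, of its tangential derivatives (including $\partial_t y$) and of $\cN(v_i+w_i)$, with coefficients depending on $(X,y)$.

Starting from $b_0=b$ and differentiating this relation in $\omega$, we determine the formal values $b_j$ of $\partial_\omega^jy$ on $\Gamma_i$ for $j\le s+1$. They belong to $\cE^{\ell-j}(t'',\Gamma_i\cap D'')$ and are $O(\epsilon)$. Choose $\kappa'\in C_c^\infty(D'')$ equal to $1$ on $D'$. Choose also a cutoff $\kappa$, compactly supported in the coordinate neighbourhood and equal to $1$ near $\Gamma_i\cap\supp\kappa'$. Set
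\[
y^\flat=\kappa\sum_{j=0}^{s+1}\frac{\omega^j}{j!}\,b_j,\qquad \bar u=v_i+w_i+y^\flat,\qquad g=\kappa'\cN(\bar u)\ \text{ on }\overline O_i .
\]
If $\Gamma_i=\emptyset$, we simply take $y^\flat=0$.

By construction, all derivatives of $g$ up to order $s$ vanish on $\Gamma_i$. We extend $g$ by zero to $W^+$. Across the other components of $\Sigma$ which bound $O_i$, we extend it by a reflection of order $s$ in the normal space variable, followed by a cutoff. These operations do not involve time. We obtain $g\in\cE^s(t'',\R^d)$, of norm $O(\epsilon)$, supported in a fixed compact subset $K'$ of $W$ and vanishing on $W^+$.

\medskip\noindent\textbf{Step 2: solving backward in time.}
Let $\cL$ be given by \eqref{eq:L} for this $\bar u$. Extend its coefficients and $P(\bar u+z)$ from $W$ to $\R^d$, keeping the system symmetric hyperbolic. We solve
\begin{equation}\label{eq:back}
\cL(z)z=-P(\bar u+z)g,\qquad z(T)=0,
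\end{equation}
backward in time, removing the waves that approach $\partial W$ in the following way.

Fix $\kappa''\in C_c^\infty(W;[0,1])$ equal to $1$ near $K_i\cup K'$. Divide $[0,T]$ into a fixed number of intervals, so short that no wave can travel from $\supp\kappa''$ to $\partial W$ during one of them. Solve \eqref{eq:back} on each interval in turn, and replace $z$ by $\kappa''z$ before starting the next one. By (A), for small $\epsilon$ this defines $z$ on $[0,T]$. It is compactly supported in $W$ and satisfies $\|z(t)\|_{H^s}\le C\epsilon$.

The cutoffs have no effect near $K_i$. There, as in the proof of Proposition~\ref{prop:down}, $z$ is a $C^r$ solution of \eqref{eq:back} on all of $[0,T]$. Its $C^r$ norm is $O(\epsilon)$ and it vanishes to order $r$ at $t=T$.

Write $\cA(\xi)=\sum_{j\ge1}\xi_j\cA_j(X,z)$. For small $\epsilon$ we have $\cA(\nu)>0$ on $\Gamma_i\cap W$, and $\cA(\nabla\psi)\ge\cA_0$ on $W$.

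\medskip\noindent\textbf{Step 3: the trace is preserved.}
Let $E^+(t)=\int_{W^+}\langle\cA_0z,z\rangle\,dx$. The outer normal of $W^+$ on $\Gamma_i$ is $-\nu$, and $g=0$ in $W^+$. On each of the time intervals we thus have
\[
\frac{dE^+}{dt}\ge\int_{\Gamma_i\cap W}\langle\cA(\nu)z,z\rangle\,d\sigma-CE^+\ge-CE^+ .
\]
Since $E^+(T)=0$, backward induction on the intervals gives $z=0$ in $W^+$. By continuity, $z=0$ on $\Gamma_i\cap W$.

\medskip\noindent\textbf{Step 4: the correction vanishes before $t'$.}
For $\theta>0$, let $E_\theta(t)=\int_W\langle\cA_0z,z\rangle e^{\theta\psi}dx$. For $t\le t''$ we have $g=0$, so on each interval
\[
\frac{dE_\theta}{dt}\ge\theta\int_W\langle\cA(\nabla\psi)z,z\rangle e^{\theta\psi}dx-CE_\theta\ge(\theta-C)E_\theta ,
\]
where $C$ does not depend on $\theta$. Each of the finitely many cutoffs multiplies $E_\theta$ by at most a constant independent of $\theta$. Therefore, for $t\le t''$,
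\[
\|z(t)\|_{L^2}^2\le C\exp\big(\theta(\osc_W\psi-(t''-t))\big).
\]
Letting $\theta\to\infty$, we find that $z(t)=0$ for $t\le t'$.

On $\overline O_i\cap D'$ we have $g=\cN(\bar u)$. So \eqref{eq:L} and \eqref{eq:back} give $\cN(\bar u+z)=0$ there, and $y=y^\flat+z$ has the required properties.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{th:local}]
Choose times $0<t_1<\dots<t_{m+1}=T_0$ with $t_{i+1}-t_i>\ft_i$, and open sets $D_1\Subset\dots\Subset D_{m+1}=D$. Choose integers $r=r_1\le\dots\le r_{m+1}$ such that, when $O_i$ is of the first type, $r_{i+1}$ is at least the number $\ell$ that Proposition~\ref{prop:up} requires for the order $r_i$. Then take $k$ large and $\delta$ small.

We construct $y_i\in\cE^{r_i}(t_i,\overline O_i\cap D_i)$, of norm $O(\|\bw\|_k)$, by descending induction on $i$, with $t'=t_i$ and $t''=t_{i+1}$.

If $O_i$ is of the second type, we apply Proposition~\ref{prop:down}.

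Suppose that $O_i$ is of the first type. A component of $\Gamma_i$ has a downstream region $O_j$ with $j>i$, so $y_j$ is already known on $\overline O_j\cap D_{i+1}$. On the part of this component lying in $D_{i+1}$, the function
\[
F_\nu(X,v_j+w_j+y_j)-F_\nu(X,v_i+w_i)
\]
belongs to $\cE^{r_{i+1}}(t_{i+1},\cdot)$ and is $O(\|\bw\|_k)$. Since $D_uF_\nu$ is invertible near $v_i$, the implicit function theorem gives a unique small $b$ such that
\begin{equation}\label{eq:RH}
F_\nu(X,v_i+w_i+b)=F_\nu(X,v_j+w_j+y_j).
\end{equation}
This $b$ lies in the same space and is also $O(\|\bw\|_k)$. Proposition~\ref{prop:up}, with $D'=D_i$ and $D''=D_{i+1}$, provides $y_i$ with trace $b$.

At the end of the induction, the equation holds in every region over $D_1$. The Rankine--Hugoniot relation \eqref{eq:RH} holds on every shock, since each component of $\Sigma$ belongs to exactly one $\Gamma_i$. Hence $u$ is a weak solution. Its entropy production vanishes off the fronts, and is negative on them by \eqref{eq:shock} and the smallness of $\delta$. Finally $\Phi([0,T]\times D_1)\supset[0,T]\times\overline\Omega$ for small $\delta$. This proves the first assertion.

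For the second, apply the first with a slightly smaller time $T_0'>\sum\ft_i$ in place of $T_0$. Multiply the perturbation defining $u^0$ by a time cutoff equal to $1$ on $[0,T_0']$ and to $0$ near $T_0$. Translate the perturbation defining $u^1$ so that it ends at time $T$. Multiply it by a time cutoff equal to $1$ near $T$ and supported in $\{t>\max(T_0,T-1)\}$. The sum of the two satisfies the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Fix $r$. For two steady flows, write $v\sim v'$ if each can be driven to the other on $\Omega$ by a piecewise $C^r$ entropy solution with two further properties. Its fronts are stationary near the initial and final times, and it agrees at these times to order $r$ with the respective flows. Such solutions can be concatenated, so $\sim$ is an equivalence relation.

Let $v$ be admissible, and let $v'$ be represented by a sufficiently small, exact, time-independent perturbation $\bw$ of $v$. Take a smooth function $\vartheta(t)$ equal to $0$ on $[0,T_0]$ and to $1$ near $T$. Theorem~\ref{th:local}, applied to $\vartheta\bw$ and to $(1-\vartheta)\bw$, shows that $v\sim v'$. By Proposition~\ref{prop:U}(a), the constants in $\cU_*$ are admissible. It follows that all constants in one component of $\cU_*$ are equivalent.

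Now let $v$ be as in the statement, and take $x_0=0$. For $\varepsilon\in[0,1]$, set
\[
v^\varepsilon(x)=v(\varepsilon x).
\]
For $\varepsilon>0$ this is a steady flow on $\varepsilon^{-1}O\supset O$. It is admissible, because (R), (N) and (U) are invariant under dilations. If $\varepsilon'$ is close to $\varepsilon$, then $v^{\varepsilon'}$ is represented by the exact perturbation of $v^\varepsilon$ given by
\[
w_i=0,\qquad\varphi(x)=(\varepsilon/\varepsilon'-1)\,\kappa(x)\,x,
\]
where $\kappa\in C_c^\infty(\R^d)$ equals $1$ near $\overline D$. This perturbation tends to $0$ in every $C^k$ as $\varepsilon'\to\varepsilon$. So the equivalence class of $v^\varepsilon$ is locally constant in $\varepsilon$, and
\begin{equation}\label{eq:zoom}
v\sim v^\varepsilon\qquad\text{for all }\varepsilon\in(0,1].
\end{equation}

Since $0\notin\Sigma$, for small $\varepsilon$ the flow $v^\varepsilon$ has no shock near $\overline D$. It converges there to the constant $v(0)$ in every $C^k$. This constant is admissible, so $v\sim v(0)$. In the same way $\tilde v\sim\tilde v(\tilde x_0)$, and therefore $v\sim\tilde v$.

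To conclude, we drive $u^0$ to $v$ by Theorem~\ref{th:local}. We then drive $v$ to $\tilde v$, wait at $\tilde v$ as long as required, and drive $\tilde v$ to $u^1$ by Theorem~\ref{th:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
Here $\cU_*=\{0<|V|<c\}\cup\{|V|>c\}$, and both sets are connected because $d\ge2$. Consider a steady planar normal shock on $\R^d$. Its upstream region satisfies (R) with a linear $\psi$, and its downstream state is a subsonic constant with $V\ne0$. So it is admissible. We may dilate it about a point on either side, and the previous proof shows that it is equivalent to each of its two states. Hence all constants of $\cU_*$ are equivalent.

Next let $\bar u=(\bar p,\bar V,\bar S)$ be any constant state, with sound speed $\bar c$. We claim that every profile sufficiently close to $\bar u$ in $C^k$, for large $k$, can be driven to a constant of $\cU_*$ by a $C^r$ solution, in a fixed time.

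Take a unit vector $e$ orthogonal to $\bar V$, and consider the planar simple wave
\[
S=\bar S,\qquad V=\bar V+\frac{2(c-\bar c)}{\gamma-1}\,e,\qquad \partial_tc+\Big(c+\frac{2(c-\bar c)}{\gamma-1}\Big)e\cdot\nabla c=0 .
\]
At $t=0$, let $c$ be a smooth nondecreasing function of $e\cdot x$. We take it equal to $\bar c$ on a half-space containing $\overline D$, and equal to $\bar c-h$ for very negative $e\cdot x$, where $h>0$ is small. This is a rarefaction wave. It is smooth for all $t\ge0$ and all its speeds are bounded below by a positive constant. After some time $T_1$ it therefore equals, near $\overline D$, a constant $u'$ with
\[
c'=\bar c-h,\qquad |V'|^2=|\bar V|^2+\frac{4h^2}{(\gamma-1)^2}.
\]
For small $h>0$ we have $V'\ne0$ and $|V'|\ne c'$, so $u'\in\cU_*$.

Cut off the given perturbation of $\bar u$ outside a neighbourhood of $\overline D$, and add it to the initial value of the wave. By (A), the solution of the Cauchy problem exists on $[0,T_1+T_0]$, where $T_0$ is the time attached to $u'$. It stays close to the wave, with as many derivatives as needed. Its value at $T_1$ is thus an initial profile near $u'$, and Theorem~\ref{th:local} proves the claim.

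The solution just obtained has no shock. Using the symmetry $(t,V)\mapsto(-t,-V)$, we see that every profile close to a constant can also be reached from a constant of $\cU_*$. This settles the case of constant states.

Finally, let $v$ be admissible with $v(x_0)$ arbitrary. Relation \eqref{eq:zoom} still holds. For small $\varepsilon$, the claim and its time reversal apply to $v^\varepsilon$. By finite speed of propagation, the resulting solutions coincide with $v^\varepsilon$ on $\Omega$ near the initial and the final time respectively. So $v$ is equivalent to every constant of $\cU_*$, and we conclude as in the proof of Theorem~\ref{th:global}.
\end{proof}

\end{document}
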